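\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\bL{\mathbb{L}}
\def\W{\mathbb{W}}
\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\o{\omega}
\def\ee{\mathrm{e}}
\def\bmu{{\boldsymbol{\mu}}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\B{\hat{B}_{\bmu}}

\begin{document}

\title{Summability in Carleman ultraholomorphic classes\\ without proximate orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}
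{\bf Abstract}
\end{center}
The Borel--Laplace description of $\M$-summable power series, due to Lastra, Malek and Sanz, is available when the sequence $\M$ admits a nonzero proximate order. We extend it to every weight sequence for which $\M$-summability is defined. The convergence of the Borel series is replaced by that of a fixed subsequence of its partial sums. We then determine when the classical form of the theory survives. Some moment method sums all the $\M$-summable series if, and only if, $\log(M_{n+1}/M_n)/\log n$ converges. Some moment method sums exactly these series if, and only if, $\M$ is equivalent to a sequence with regularly varying quotients, index zero included. In particular, a strongly regular sequence has kernels of summability only if it admits a nonzero proximate order.

}

\bigskip

\section{Introduction}

Our purpose is to settle the range of validity of Borel--Laplace summation in Carleman ultraholomorphic classes. We prove a summation theorem which requires no regularity of the defining sequence, and we find the exact conditions under which it takes the classical form.

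Let $\M=(M_n)_{n\in\N_0}$ be a weight sequence: $M_0=1$, and the quotients $m_n=M_{n+1}/M_n$ are nondecreasing and tend to infinity. Put $\o(\M)=\liminf_{n}\log m_n/\log n$. A function with an $\M$-asymptotic expansion in a sector of opening greater than $\pi\o(\M)$ is determined by that expansion, and the series obtained in this way are called $\M$-summable in the bisecting direction. The notion makes sense precisely when $0\le\o(\M)<\infty$. For $M_n=n!^{1/k}$ it is the $k$-summability of J.-P.~Ramis~\cite{Ramis}. The basic problems are to recognize the summable series and to compute their sums.

A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} solved both problems, by an extension of the moment methods of W.~Balser~\cite{Balser}, for those sequences, strongly regular in the sense of V.~Thilliez~\cite{Thilliez}, which possess a kernel of summability. If $\mu_n$ are the moments of the kernel, then $\sum a_nz^n$ is $\M$-summable in a direction exactly when $\sum a_nu^n/\mu_n$ converges and can be continued in that direction with suitable growth. The sum is a Laplace-like transform of the continuation. Kernels were built in~\cite{LMS,Sanz} when $\M$ admits a nonzero proximate order. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS1} later proved that this means that $\M$ is equivalent to a sequence whose quotients vary regularly with positive index, and that some strongly regular sequences fail to be so. The multisummability theory of~\cite{JKLS} rests on the same hypothesis. In another direction, moment methods with logarithmic weights were studied by A.~Beurling~\cite{Beurling} and A.~Moroz~\cite{Moroz}, and A.~Kiro~\cite{Kiro} has recently described the action of generalized Laplace transforms on many classes of smooth functions. His weights are subject to analyticity and regularity conditions (see also~\cite{KiroSodin}). To our knowledge, it has not been decided whether proximate orders are needed for the theorem of~\cite{LMS}, nor what should replace that theorem in their absence.

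We answer these questions for all weight sequences with $\o(\M)<\infty$.
\begin{itemize}
\item[(A)] There always exist a kernel, with moments $\mu_n$, and an infinite set $\cN\subset\N$, both depending only on $\M$, such that the $\M$-summable series are characterized and summed through the limit of the partial sums $\sum_{n<N}a_nu^n/\mu_n$, $N\in\cN$ (Theorem~\ref{thA}). If $\M$ admits a nonzero proximate order one may take $\cN=\N$, and the description in~\cite{LMS} is recovered.
\item[(B)] A classical moment method, in which the whole Borel series converges and has the growth dictated by the moments, can sum all the $\M$-summable series if, and only if, $\log m_n/\log n$ converges (Theorem~\ref{thB}).
\item[(C)] Such a method can sum exactly the $\M$-summable series if, and only if, $\M$ is equivalent to a weight sequence with regularly varying quotients (Theorem~\ref{thC}).
\end{itemize}
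The negative parts of (B) and (C) allow the $\mu_n$ to be arbitrary nonzero complex numbers, and that of (C) does not depend on the growth condition imposed on the Borel transform. It follows that the sufficient condition for the existence of kernels in~\cite{LMS} is also necessary (Corollary~\ref{corkernels}). The positive part of (C) covers all slowly varying quotients, which lie outside the strongly regular framework.

Section~\ref{secprel} collects the facts on sequences that we need. They include a variant of G.~Valiron's construction of proximate orders, a device which was applied to flat functions for general weight sequences in~\cite{JSS2}. In Section~\ref{seckernels} we construct kernels of any index $\b\ge0$. They come from the canonical products of the theory of convolution transforms of I.~I.~Hirschman and D.~V.~Widder~\cite{HW}, and no ramification is required when $\b\ge2$. The estimates for the corresponding transforms follow the pattern of~\cite{Balser,LMS}. Section~\ref{secsum} contains (A). The use of a subsequence is in the spirit of S.~Bernstein's quasianalytic classes and of A.~Ostrowski's overconvergence; quasianalytic continuation in the Borel plane is an idea of J.~\'Ecalle, developed in~\cite{Kiro}. In Section~\ref{secnec} we prove (B) and (C) by means of Baire's theorem and two estimates of harmonic measure. Testing a sequence against the geometric series, as we do there, is also the approach of K.~Ichinobe and S.~Michalik~\cite{IM} to the sequences which preserve Gevrey summability.

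\section{Preliminaries}\label{secprel}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $\mathcal R$ for the Riemann surface of the logarithm. For $d\in\R$ and $\ga,r>0$, let
$$
S(d,\ga)=\{z\in\mathcal R:|\arg z-d|<\pi\ga/2\},\qquad S(d,\ga,r)=\{z\in S(d,\ga):|z|<r\},
$$
and $S_\ga=S(0,\ga)$. A sectorial region $G(d,\ga)$ is a domain in $S(d,\ga)$ which contains, for each $\ga'<\ga$, some sector $S(d,\ga',r)$. A subsector of a region is proper if its closure in $\mathcal R$ lies in the region. The symbol $\int_0^{\infty(\varphi)}$ denotes integration along the ray of argument $\varphi$. For a formal series $\hat f=\sum a_nz^n$ we put $\hat f_N(z)=\sum_{n<N}a_nz^n$.

The letters $A,B,C,c$ stand for positive constants which may change from line to line, and $x\asymp y$ means that $x/y$ lies between two such constants. All the sequences which play the role of weights or moments have first term $1$. For the two-constants theorem and Bernstein's lemma on polynomials we refer to~\cite{Ransford}.

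\subsection{Weight sequences and scales}

Let $\M$ be a weight sequence, and $b_n=M_n^{1/n}$. Then $b_n$ is nondecreasing, tends to infinity, and
\begin{equation}\label{eqbm}
b_n\le m_n\le b_{2n}^2/b_n .
\end{equation}
From this and $M_n=m_0\cdots m_{n-1}$ we see that $\o(\M)=\liminf_n\log b_n/\log n$, and that $\log b_n/\log n$ converges to a finite limit if, and only if, $\log m_n/\log n$ does. Two sequences $\M,\M'$ are \emph{equivalent} if $M_n^{1/n}\asymp (M'_n)^{1/n}$. Products and quotients of sequences are taken termwise.

Given nonzero complex numbers $W_n$ with $W_0=1$ and $|W_n|^{1/n}\to\infty$, the \emph{associated function} of $\W=(W_n)$ is
$$
\Phi_{\W}(t)=\sup_{n\in\N_0}\log\frac{t^n}{|W_n|},\qquad t>0.
$$
It is nonnegative and nondecreasing. We recall some classical facts (see~\cite[Ch.~1]{Mandelbrojt}). The largest logarithmically convex minorant of $(|W_n|)$ is
\begin{equation}\label{eqminorant}
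W^c_n=\sup_{t>0}t^n\exp(-\Phi_\W(t)).
\end{equation}
It is a weight sequence with the same associated function. If $w_n$ are its quotients, then $W_n^c=|W_n|$ whenever $w_{n-1}<w_n$. Moreover, $\Phi_\W(t)=\int_0^t\nu(s)\,ds/s$, where $\nu(s)=\#\{n:w_n\le s\}$.

\begin{defi}\label{defscale}
A \emph{scale of index} $\b\in[0,\infty)$ is an unbounded function
$$
\ell(t)=\exp\Big(\int_1^t\varepsilon(s)\frac{ds}{s}\Big),\qquad t\ge1,
$$
where $\varepsilon$ is measurable, bounded and nonnegative, and $\varepsilon(s)\to\b$ as $s\to\infty$.
\end{defi}

If $\kappa=\sup\varepsilon$, then $1\le\ell(t)/\ell(s)\le(t/s)^\kappa$ for $1\le s\le t$. Recall that $(m_n)$ is regularly varying of index $\b$ if $m_{\lfloor\lambda n\rfloor}/m_n\to\lambda^\b$ for every $\lambda>0$. The next lemma belongs to the circle of representation theorems in~\cite[Ch.~2]{BGT}; compare~\cite[Th.~4.14]{JSS1}.

\begin{lemm}\label{lemRV}
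For a weight sequence $\M$, with $b_n=M_n^{1/n}$, and $\b\in[0,\infty)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\M$ is equivalent to a weight sequence whose quotients are regularly varying of index $\b$.
\item[(ii)] There exists $H\ge1$ such that, for every $k\in\N$,
$$
H^{-1}k^\b\le\liminf_{n\to\infty}\frac{b_{kn}}{b_n}\le\limsup_{n\to\infty}\frac{b_{kn}}{b_n}\le Hk^\b .
$$
\item[(iii)] $b_n\asymp\ell(n)$ for some scale $\ell$ of index $\b$.
\end{itemize}
In this case $\b=\o(\M)$, and we say that $\M$ has property {\rm (RV)}.
\end{lemm}

\begin{proof}
If a weight sequence $\M'$ has regularly varying quotients, then $m'_{2n}\le Cm'_n$. Hence $m'_n\le C(n/j)^{C}m'_{j-1}$ for $1\le j\le n$, and multiplying over $j$ gives $(M'_n)^{1/n}\asymp m'_n$. This proves that (i) implies (ii) and, with $m'_n=\ell(n+1)$, that (iii) implies (i).

Assume (ii). Let $\psi$ be the nondecreasing, piecewise affine function on $[0,\infty)$ which interpolates the values $\psi(\log n)=\log b_n$. By (ii) and monotonicity, there is a constant $C$ such that for every $h\in\N$ we may find $X_h$ with
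$$
|\psi(x+y)-\psi(x)-\b y|\le C,\qquad x\ge X_h,\quad 0\le y\le h.
$$
Choose $0=x_0<x_1<\cdots$ so that the gaps $h_j=x_{j+1}-x_j$ are integers which tend to infinity, slowly enough to have $x_j\ge X_{h_j}$ for large $j$. Let $\phi$ be the piecewise affine interpolant of $\psi$ at the points $x_j$. Its slopes are nonnegative and tend to $\b$, and $\phi-\psi$ is bounded. So (iii) holds with $\log\ell(t)=\phi(\log t)-\phi(0)$. Finally, (iii) gives $\log b_n/\log n\to\b$.
\end{proof}

By~\cite[Ths.~3.6 and~4.14]{JSS1}, a weight sequence \emph{admits a nonzero proximate order} if, and only if, it has (RV) and $\o(\M)>0$. The reader may take this as the definition.

\begin{lemm}\label{lemscales}
Let $\M$ be a weight sequence with $\o=\o(\M)<\infty$, and $b_n=M_n^{1/n}$.
\begin{itemize}
\item[(i)] There is a scale $\ell$ of index $\o$ such that $\ell(n)\le Cb_n$ for every $n$, and $b_n\le C\ell(n)$ for infinitely many $n$.
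\item[(ii)] If $\log m_n/\log n$ converges, there is a scale $\ell$ of index $\o$ with $b_n\le C\ell(n)$ for every $n$.
\end{itemize}
\end{lemm}

\begin{proof}
Take $\psi$ as in the previous proof and put $\chi(x)=\psi(x)-\o x$, so that $\liminf_{x\to\infty}\chi(x)/x=0$. Given a locally bounded function $h\ge0$ with $h(x)=o(x)$, define
$$
\eta(x)=\frac1{1+x}+\sup_{y\ge\max(x,1)}\frac{h(y)}{y},\qquad \Delta(x)=\int_0^x\eta(y)\,dy .
$$
Then $\eta$ decreases to $0$, and $\Delta(x)\ge\log(1+x)+h(x)$ for $x\ge1$. For (ii) it suffices to take $h=|\chi|$ and $\varepsilon(s)=\o+\eta(\log s)$.

For (i), choose $x_j\to\infty$ with $\chi(x_j)/x_j\to0$. Let $h=|\chi|$ at the points $x_j$, and $h=\max(-\chi,0)$ elsewhere. Then $\chi(x)+\Delta(x)\to\infty$, while $\chi(x_j)-\Delta(x_j)\to-\infty$. The first property allows us to define
$$
\chi_0(x)=\min_{y\ge0}\big(\chi(y)+|\Delta(x)-\Delta(y)|\big).
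$$
We have $\chi_0\le\chi$ and $|\chi_0(x)-\chi_0(x')|\le|\Delta(x)-\Delta(x')|$. Consequently, $\chi_0(y)=\chi(y)$ at any point $y$ where one of these minima is attained. If such points formed a bounded set, we would have $\chi_0\ge\Delta-C$, against the second property.

So $\phi(x)=\chi_0(x)+\o x$ satisfies $\phi\le\psi$, with equality on an unbounded set, and $|\phi'-\o|\le\eta$ almost everywhere. If $\o>0$, then $\phi$ is eventually increasing. If $\o=0$, it is nondecreasing. Indeed, let $x<x'$ and let $y$ attain the minimum for $x'$. If $y\le x$, it is clear that $\chi_0(x')\ge\chi_0(x)$, and otherwise $\chi_0(x')\ge\psi(y)\ge\psi(x)\ge\chi_0(x)$. In both cases, $\varepsilon(s)=\max(\phi'(\log s),0)$ defines a scale with $\log\ell(t)=\phi(\log t)+O(1)$. At a point $x$ where $\phi(x)=\psi(x)$, the integer $n=\lfloor\ee^x\rfloor$ satisfies $b_n\le\ee^{\phi(x)}\le C\ell(n)$.
\end{proof}

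\subsection{Asymptotic expansions and summability}

Let $\M'$ be any sequence of positive numbers, and $f$ be holomorphic in a sectorial region $G$. We write $f\sim_{\M'}\hat f$ in $G$ if, on each bounded proper subsector of $G$, there are $C,A>0$ with
$$
|f(z)-\hat f_N(z)|\le CA^NM'_N|z|^N,\qquad N\in\N_0 .
$$
Watson's lemma for a weight sequence $\M$ (see~\cite{Mandelbrojt} and~\cite[Cor.~3.16]{JSS2}) states that $f\sim_\M0$ in $G(d,\ga)$ forces $f=0$ if, and only if, $\ga>\o(\M)$.

\begin{defi}
Let $\M$ be a weight sequence with $\o(\M)<\infty$. A series $\hat f$ is \emph{$\M$-summable in direction $d$} if $f\sim_\M\hat f$ in some $G(d,\ga)$ with $\ga>\o(\M)$. The function $f$ is its sum, denoted by $\mathcal S_{\M,d}\hat f$.
\end{defi}

\begin{defi}\label{defBorel}
For a sequence $\bmu=(\mu_n)$ of nonzero complex numbers with $\mu_0=1$, put
$$
\B\Big(\sum a_nz^n\Big)=\sum\frac{a_n}{\mu_n}u^n .
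$$
Suppose that $|\mu_n|^{1/n}\to\infty$. For an unbounded sector $S$, the space $\cO^\bmu(S)$ consists of the holomorphic functions $g$ in $S$ such that, on each unbounded proper subsector, $|g(u)|\le C\exp\Phi_\bmu(K|u|)$ for some $C,K>0$. We say that $\hat f$ is \emph{Borel $\bmu$-summable in direction $d$} if $\B\hat f$ converges in a disc and its sum extends to an element of $\cO^\bmu(S(d,\de))$ for some $\de>0$.
\end{defi}

When $\bmu$ is the normalized moment sequence of a kernel $e$ for $\M$-summability, in the sense of~\cite[Def.~3.4]{LMS}, this is the $T_e$-summability of that paper (we use the numbering of its arXiv version). The following result is needed only for Corollary~\ref{corkernels}.

\begin{theo}[\cite{LMS}, Th.~3.18 and Section~4; see also~\cite{JSS1}]\label{thLMS}
Let $\M$ be strongly regular, so that $0<\o(\M)<\infty$. If there is a kernel for $\M$-summability, with normalized moment sequence $\bmu$, then $\M$-summability and Borel $\bmu$-summability coincide in every direction. Such kernels exist whenever $\M$ admits a nonzero proximate order.
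\end{theo}

\section{Kernels from canonical products}\label{seckernels}

Fix a scale $\ell$ of index $\b\ge0$, with $\varepsilon$ and $\kappa$ as above. Let $\Lambda(t)=\int_1^t\varepsilon(s)\,ds$ for $t\ge1$, and $\Lambda(t)=0$ for $t<1$. This function is unbounded because $\ell$ is. For $j\in\N$, let $\lambda_j$ be the least solution of $\Lambda(t)=j$. Then $\lambda_j\ge1+j/\kappa$, and the counting function $\Lambda_0=\lfloor\Lambda\rfloor$ of these points satisfies $\Lambda_0(t)\le\kappa t$ for $t>0$ and $\Lambda_0(t)/t\to\b$. We define
\begin{equation}\label{eqkernel}
\mu(s)=\prod_{j=1}^\infty\frac{\ee^{s/\lambda_j}}{1+s/\lambda_j},\qquad
e(t)=\frac1{2\pi i}\int_{\Re s=0}\mu(s)t^{-s}\,ds .
\end{equation}
The function $\mu$ is holomorphic and has no zeros in $\Re s>-1$. On $[0,\infty)$ it is nondecreasing and logarithmically convex, and $\mu(0)=1$. We call $e$ the \emph{kernel of the scale $\ell$}, or a \emph{kernel of index $\b$}, and put $\mu_n=\mu(n)$, $\bmu=(\mu_n)$.

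\begin{prop}\label{propkernel}
The following hold:
\begin{itemize}
\item[(i)] $\mu(\sigma)^{1/\sigma}\asymp\ell(\sigma)$ for $\sigma\ge1$. The sequence $\bmu$ is a weight sequence, and $\mu_{n+p}\le H^{n+p}\mu_n\mu_p$ for some $H\ge1$ and all $n,p\in\N_0$.
\item[(ii)] For every $\theta>\pi\b/2$ there is $c>0$ with $|\mu(\sigma+i\tau)|\ge c\,\mu(\sigma)\ee^{-\theta|\tau|}$ for $\sigma\ge0$, $\tau\in\R$.
\item[(iii)] The function $e$ is continuous and nonnegative on $(0,\infty)$, and holomorphic in $S_\b$ if $\b>0$. If $\theta=0$ or $0<\theta<\pi\b/2$, there are $C,B>0$ such that, for $|\varphi|\le\theta$ and $n\in\N_0$,
\begin{equation}\label{eqmoments}
\int_0^{\infty(\varphi)}t^{n-1}e(t)\,dt=\mu_n,\qquad
\int_0^{\infty(\varphi)}|t^{n-1}e(t)|\,|dt|\le CB^n\mu_n .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Integrating by parts and using $\Lambda_0(t)\le\kappa t$, we obtain for $\sigma\ge1$ that
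$$
\frac{\log\mu(\sigma)}{\sigma}=\int_1^\infty\frac{\sigma\Lambda_0(t)}{t^2(t+\sigma)}\,dt
=\int_1^\sigma\frac{\Lambda(t)}{t^2}\,dt+O(1)=\log\ell(\sigma)+O(1).
$$
The inequality for $\mu_{n+p}$ follows from $\ell(n+p)^n\le\ee^{\kappa p}\ell(n)^n$ and the symmetric one.

(ii) For $\sigma>-1$ put
$$
Q(\sigma,\tau)=\log\frac{\mu(\sigma)}{|\mu(\sigma+i\tau)|}
=\frac12\sum_{j}\log\Big(1+\frac{\tau^2}{(\lambda_j+\sigma)^2}\Big)
=\int_0^\infty\frac{\Lambda_0(t-\sigma)}{t}\,\frac{\tau^2}{t^2+\tau^2}\,dt .
$$
This is nonincreasing in $\sigma$. By dominated convergence, $Q(0,\tau)/|\tau|\to\pi\b/2$ as $|\tau|\to\infty$, and (ii) follows.

(iii) The first two terms of the series give $Q(\sigma,\tau)\ge\log(1+\tau^2/(\lambda_2+\sigma)^2)$. If $0<\b'<\b$, there is $T$ such that $\Lambda_0(t-\sigma)\ge\b't$ whenever $\sigma\ge0$ and $t\ge T(1+\sigma)$. Then $Q(\sigma,\tau)\ge\b'(\pi|\tau|/2-T(1+\sigma))$. So, for $\theta$ as in the statement,
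$$
\int_\R|\mu(\sigma+i\tau)|\ee^{\theta|\tau|}\,d\tau\le CB^\sigma\mu(\sigma),\qquad\sigma\ge0.
$$
The integral is also bounded for $-1/2\le\sigma\le0$, since there $Q(\sigma,\tau)\ge Q(0,\tau)$. Hence $e$ is well defined, with the stated regularity, and the line of integration in \eqref{eqkernel} may be moved to $\Re s=\sigma$ for any $\sigma\ge-1/2$. For $|\arg t|\le\theta$ this gives
$$
|e(t)|\le C|t|^{1/2},\qquad |e(t)|\le CB^{n+1}\mu_{n+1}|t|^{-n-1}.
$$
We use the first bound for $|t|\le1$ and the second one for $|t|\ge1$. Together with (i), they yield the inequality in \eqref{eqmoments}. The equality follows by Mellin inversion for $\varphi=0$, and then by Cauchy's theorem. Finally, $\mu(i\tau)$ is the characteristic function of $\sum_j(1-Y_j)/\lambda_j$, where the $Y_j$ are independent standard exponential variables. Thus $x\mapsto e(\ee^x)$ is a probability density.
\end{proof}

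We turn to the Laplace transform. For $g\in\cO^\bmu(S(d,\de))$ and small $z$, put
\begin{equation}\label{eqLaplace}
T_eg(z)=\int_0^{\infty(\varphi)}e(t)g(zt)\frac{dt}{t},
\end{equation}
where $\varphi=0$ or $|\varphi|<\pi\b/2$, and $|\arg z+\varphi-d|<\pi\de/2$.

\begin{prop}\label{propLaplace}
Let $\M'$ be a positive sequence with $\inf_{n\ge1}(M'_n)^{1/n}>0$. Suppose that $g\in\cO^\bmu(S(d,\de))$ and $g\sim_{\M'}\hat g=\sum c_nu^n$ in some $S(d,\de,r)$. Then $T_eg$ is holomorphic in a sectorial region $G(d,\de+\b)$, and $T_eg\sim_{\M'\cdot\bmu}\sum\mu_nc_nz^n$ there.
\end{prop}

\begin{proof}
Fix $\de'<\de$. On $S(d,\de')$ we have $|g(u)|\le C\sum_n(K|u|)^n/\mu_n$ for some $K$. We claim that
\begin{equation}\label{eqglobal}
|g(u)-\hat g_N(u)|\le CA^NM'_N|u|^N\sum_{n=0}^\infty\frac{(K|u|)^n}{\mu_n},\qquad u\in S(d,\de'),\ N\in\N_0 .
\end{equation}
For $|u|\le r/2$ this is part of the hypothesis. Since $M'_N\ge c^N$, the polynomial $\hat g_N$ is bounded by $CA^NM'_N$ on the segment from $0$ to $r\ee^{id}/2$. Bernstein's lemma then gives $|\hat g_N(u)|\le CA^NM'_N(14|u|/r)^N$ for $|u|\ge r/2$. For these $u$ we also have $1\le M'_N(2|u|/(cr))^N$, so the bound for $g$ completes the proof of \eqref{eqglobal}.

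Take $\theta$ as in Proposition~\ref{propkernel}(iii), $|\varphi|\le\theta$ and $|\arg z+\varphi-d|<\pi\de'/2$. By \eqref{eqglobal}, \eqref{eqmoments} and Proposition~\ref{propkernel}(i),
\begin{align*}
\int_0^{\infty(\varphi)}|e(t)|\,|g(zt)-\hat g_N(zt)|\frac{|dt|}{|t|}
&\le CA^NM'_N|z|^N\sum_{n=0}^\infty\frac{(K|z|)^nB^{n+N}\mu_{n+N}}{\mu_n}\\
&\le 2C(ABH)^NM'_N\mu_N|z|^N,
\end{align*}
provided that $KBH|z|\le1/2$. The case $N=0$ shows that \eqref{eqLaplace} is holomorphic in $z$ and, by Cauchy's theorem, independent of $\varphi$. By \eqref{eqmoments}, $T_e\hat g_N=\sum_{n<N}\mu_nc_nz^n$, so the general case is the required estimate. It remains to let $\de'\to\de$ and, if $\b>0$, $\theta\to\pi\b/2$.
\end{proof}

\begin{prop}\label{propBorel}
Let $\M'$ be any positive sequence, and suppose that $f\sim_{\M'}\hat f$ in $G(d,\ga)$, with $\ga>\b$. Then there is a function $T_e^-f\in\cO^\bmu(S(d,\ga-\b))$ such that $T_e^-f\sim_{\M'/\bmu}\B\hat f$ in $S(d,\ga-\b)$.
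\end{prop}

\begin{proof}
We may assume that $d=0$ and, subtracting a constant, that $\hat f$ has no constant term. Consider the holomorphic function
$$
\cK(v)=\int_0^\infty\frac{v^s}{\mu(s)}\,ds,\qquad v\in\mathcal R .
$$
Splitting the integral at the integers and using Proposition~\ref{propkernel}(i), we find $H_1$ such that
\begin{equation}\label{eqK}
|\cK(v)|\le C\exp\Phi_\bmu(H_1|v|),\qquad v\in\mathcal R.
\end{equation}
Fix $\pi\b/2<\theta_1<\theta<\pi\ga/2$. If $\pm\arg v\ge\theta_1$, Proposition~\ref{propkernel}(ii) gives
$$
|v^s/\mu(s)|\le C|v|^\sigma\mu(\sigma)^{-1}\ee^{-c|\tau|},\qquad s=\sigma+i\tau,\quad\sigma\ge0,\quad\pm\tau\ge0 .
$$
So the path may be turned to the imaginary axis, and
\begin{equation}\label{eqK2}
\cK(v)=\int_0^{\pm i\infty}\frac{v^s}{\mu(s)}\,ds,\qquad|\cK(v)|\le C,\qquad\text{for }\pm\arg v\ge\theta_1 .
\end{equation}
Let $\Gamma_r$ be the positively oriented boundary of $\{|\arg z|<\theta,\ |z|<r\}$, where $r\le r_0$ and $r_0$ is so small that the closure of this sector lies in $G(0,\ga)$. Define
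$$
T_e^-f(u)=\frac1{2\pi i}\int_{\Gamma_r}\cK(u/z)f(z)\frac{dz}{z},\qquad|\arg u|<\theta-\theta_1 .
$$
The integral converges by \eqref{eqK2}, because $f(z)=O(z)$. By Cauchy's theorem it does not depend on $r$ or $\theta$, and we obtain a holomorphic function in $S_{\ga-\b}$. Taking $r=r_0$ and using \eqref{eqK} on the arc, we see that it belongs to $\cO^\bmu(S_{\ga-\b})$.

We next compute the transform of $z^n$, $n\ge1$. Put $z_\pm=r\ee^{\pm i\theta}$ and
$$
I_\pm(s)=\frac{u^sz_\pm^{\,n-s}}{\mu(s)(n-s)} .
$$
By \eqref{eqK2} and Fubini's theorem, the lower and upper segments of $\Gamma_r$ contribute to the integral $\int_0^{i\infty}I_-\,ds$ and $-\int_0^{-i\infty}I_+\,ds$, respectively. The arc contributes $\int_{P}(I_+-I_-)\,ds$, where $P$ is the positive real axis indented so as to pass above $s=n$. The function $I_-$ decays exponentially in the first quadrant, so its two integrals cancel. The function $I_+$ decays exponentially in the fourth quadrant, and its two integrals form a clockwise contour around the pole $s=n$. Therefore $T_e^-(z^n)=u^n/\mu_n$.

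Finally, let $\rho>0$, $|u|\le\rho$ and $N\ge1$. Choose $c>0$ with $H_1c\,\ell(n)\le\mu_n^{1/n}$ for all $n\ge1$. Then
$$
\Phi_\bmu(H_1c\,\ell(N))\le\max_{1\le n\le N}n\log\frac{\ell(N)}{\ell(n)}\le\kappa N .
$$
Take $r=|u|/\max(c\,\ell(N),\rho/r_0)$, so that $r\le r_0$. By \eqref{eqK} and \eqref{eqK2}, $|\cK(u/z)|\le C\ee^{\kappa N}$ on $\Gamma_r$, with $C$ independent of $u$ and $N$. Hence
$$
|T_e^-f(u)-(\B\hat f)_N(u)|=|T_e^-(f-\hat f_N)(u)|\le C\ee^{\kappa N}A^NM'_N\Big(\frac{|u|}{c\,\ell(N)}\Big)^N .
$$
Since $\ell(N)\asymp\mu_N^{1/N}$, the proof is complete.
\end{proof}

\section{$\M$-summability for arbitrary weight sequences}\label{secsum}

From now on, $\M$ is a weight sequence with $\o=\o(\M)<\infty$.

\begin{defi}
A kernel $e$ of index $\o$, with moments $\bmu$, is \emph{adapted} to $\M$ along an infinite set $\cN\subset\N$ if, for some $C_0>0$,
$$
\mu_n\le C_0^nM_n\quad(n\in\N),\qquad M_n\le C_0^n\mu_n\quad(n\in\cN).
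$$
\end{defi}

\begin{theo}\label{thA}
Every weight sequence $\M$ with $\o(\M)<\infty$ has an adapted kernel. Let $e$ be adapted to $\M$ along $\cN$, let $d\in\R$, and let $\hat f$ be a formal power series. Put $\hat g=\B\hat f$. The following are equivalent:
\begin{itemize}
\item[(i)] $\hat f$ is $\M$-summable in direction $d$.
\item[(ii)] The partial sums $\hat g_N$, $N\in\cN$, converge uniformly in some sector $S(d,\de,r)$, their limit extends to a function $g\in\cO^\bmu(S(d,\de))$, and there are $C,A>0$ with
\begin{equation}\label{eqA}
|g(u)-\hat g_N(u)|\le CA^N\frac{M_N}{\mu_N}|u|^N,\qquad u\in S(d,\de,r),\ N\in\N_0 .
\end{equation}
\end{itemize}
In this case, $\mathcal S_{\M,d}\hat f=T_eg$.
\end{theo}

\begin{proof}
The kernel of the scale in Lemma~\ref{lemscales}(i) is adapted, by Proposition~\ref{propkernel}(i).

Assume (i), and let $f\sim_\M\hat f$ in $G(d,\ga)$, with $\ga>\o$. By Proposition~\ref{propBorel}, $g=T_e^-f$ belongs to $\cO^\bmu(S(d,\de))$ and satisfies \eqref{eqA} for any $\de<\ga-\o$ and $r=1$. For $N\in\cN$, the right-hand side of \eqref{eqA} is at most $C(AC_0|u|)^N$. So these partial sums converge uniformly to $g$ once $r$ is reduced to have $AC_0r<1$.

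Conversely, assume (ii). Proposition~\ref{propLaplace} applies with $\M'=\M/\bmu$, and gives $T_eg\sim_\M\hat f$ in a region $G(d,\de+\o)$. Thus $\hat f$ is $\M$-summable, with sum $T_eg$.
\end{proof}

For sequences with (RV), of any index, the classical statement follows.

\begin{coro}\label{corRV}
Suppose that $\M$ has {\rm (RV)}, and let $e$ be the kernel of any scale with $\ell(n)\asymp M_n^{1/n}$. Then $\hat f$ is $\M$-summable in direction $d$ if, and only if, it is Borel $\bmu$-summable in direction $d$. In this case $\mathcal S_{\M,d}\hat f=T_e(\B\hat f)$, after analytic continuation.
\end{coro}

\begin{proof}
The kernel is adapted along $\N$, and $\M/\bmu$ is equivalent to the constant sequence $1$. So \eqref{eqA} holds for small $r$ exactly when $\hat g$ converges in a disc and its sum agrees with $g$ near the vertex.
\end{proof}

With slightly larger moments, even the analytic continuation can be dispensed with.

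\begin{coro}\label{corformula}
For every weight sequence $\M$ with $\o(\M)<\infty$ there are a kernel $e$ and an infinite set $\cN\subset\N$ with the following property. If $\hat f=\sum a_nz^n$ is $\M$-summable in a direction $d$, then
$$
\mathcal S_{\M,d}\hat f(z)=\int_0^\infty e(t)\Big(\lim_{N\in\cN,\ N\to\infty}\ \sum_{n<N}\frac{a_n}{\mu_n}(zt)^n\Big)\frac{dt}{t}
$$
for all $z$ in some sector $S(d,\de,r)$.
\end{coro}

\begin{proof}
Let $\ell$ be as in Lemma~\ref{lemscales}(i), and let $e$ be the kernel of the scale $\ell(t)(1+\log t)$, whose index is again $\o$. Then $(M_N/\mu_N)^{1/N}\to0$ along an infinite set $\cN$. Put $f=\mathcal S_{\M,d}\hat f$ and $g=T_e^-f$. The estimates of Proposition~\ref{propBorel} hold on proper subsectors of any finite radius, so the limit in the formula equals $g(zt)$ for every $t>0$. The numbers $M''_n=\max(M_n,\mu_n)$ form a weight sequence with $\o(\M'')=\o$. Proposition~\ref{propLaplace}, with $\M'=\M''/\bmu$, gives $T_eg\sim_{\M''}\hat f$ in a region of opening greater than $\pi\o$. Since also $f\sim_{\M''}\hat f$, Watson's lemma shows that $f=T_eg$.
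\end{proof}

\section{The scope of the classical moment methods}\label{secnec}

We now ask when the passage to a subsequence can be avoided. In this section $\bmu$ is an arbitrary sequence of nonzero complex numbers with $\mu_0=1$, unless it is said to come from a kernel. We will use the following weak condition, in which no growth is prescribed:
\begin{itemize}
\item[(P)] For every series $\hat f$ which is $\M$-summable in direction $0$, the series $\B\hat f$ converges in a disc and its sum can be analytically continued along $[0,\infty)$.
\end{itemize}

In order to work with sectors of the plane, we first lower the index. Put
$$
\b=\min(\o,1),\qquad\o_0=\o-\b .
$$
If $\o_0>0$, let $e_0$ be the kernel of the scale $t^{\o_0}$, and $V_n$ its moments. If $\o_0=0$, put $V_n=1$. In both cases $V_n\ge1$ and $V_n^{1/n}\asymp n^{\o_0}$. Define
$$
M_n^*=M_n/V_n,\qquad\mu_n^*=\mu_n/V_n,\qquad E(v)=\sum_{n=0}^\infty\frac{v^n}{\mu_n^*}.
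$$
We have $(M^*_n)^{1/n}\to\infty$. Let $\bL=(L_n)$ be the largest logarithmically convex minorant of $\M^*$, and $l_n$ its quotients. If $\o\le1$, then $\bL=\M$.

Given a weight sequence $\W$, we say that an entire function $E$ is \emph{$\W$-negligible outside $S_\b$} if for every $\a\in(\b,2)$ and $K\ge1$ there is $C$ such that
\begin{equation}\label{eqneg}
\log|E(v)|\le\Phi_\W(|v|/K)+C,\qquad\pi\a/2\le|\arg v|\le\pi .
\end{equation}

\begin{lemm}\label{lemBaire}
Assume {\rm (P)}. Then $E$ is entire, and:
\begin{itemize}
\item[(i)] $|\mu_n^*|\ge c^nL_n$ for some $c>0$ and all $n$.
\item[(ii)] $E$ is $\bL$-negligible outside $S_\b$.
\item[(iii)] If every series $\M$-summable in direction $0$ is Borel $\bmu$-summable in that direction, then $E$ is also $(\bmu^*)^c$-negligible outside $S_\b$.
\end{itemize}
\end{lemm}

\begin{proof}
Fix $\a\in(\b,2)$, and choose $\ga$ with $\o<\ga<\o_0+\a$. Let $X$ be the Banach space of the holomorphic functions $f$ in $S(0,\ga,1)$ which have an asymptotic series $\hat f=\sum a_nz^n$ with
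$$
\|f\|=\sup_{N\in\N_0}\ \sup_{z\in S(0,\ga,1)}\frac{|f(z)-\hat f_N(z)|}{M_N|z|^N}<\infty .
$$
All these series are $\M$-summable in direction $0$, and $|a_n|\le M_n\|f\|$.

We construct a family of elements of $X$. Put $F(z)=1/(1+z)$ if $\o_0=0$, and otherwise
$$
F(z)=\int_0^{\infty(\varphi)}\frac{e_0(t)}{1+zt}\,\frac{dt}{t},\qquad|\varphi|<\pi\o_0/2,\quad|\arg z+\varphi|<\pi .
$$
This function is holomorphic in $S_{2+\o_0}$. Let $\ga'=2-\a+\ga<2+\o_0$. For $z\in S_{\ga'}$, the direction $\varphi$ can be chosen in a fixed compact subinterval so that $|1+zt|$ stays above a fixed positive constant. The remainder of the geometric series and \eqref{eqmoments} give
$$
\Big|F(z)-\sum_{n<N}V_n(-z)^n\Big|\le CV_N(B|z|)^N,\qquad z\in S_{\ga'},\ N\in\N_0,
$$
and this is obvious when $\o_0=0$. For $w\in\mathcal R$ with $\pi\a/2\le\arg w\le2\pi-\pi\a/2$, define $f_w(z)=F(\ee^{-i\pi}wz)$. Then $f_w\in X$, and
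\begin{equation}\label{eqtest}
\|f_w\|\le C\exp\Phi_\bL(B|w|),\qquad\B\hat f_w(u)=E(wu),
\end{equation}
where $B$ and $C$ do not depend on $w$.

Fix $K\ge1$, and let $U_j=\{u\in\C:\operatorname{dist}(u,[0,K])<1/j\}$. Let $X_j$ be the set of those $f\in X$ for which $\B\hat f$ is the Taylor series of a function $g_f$, holomorphic in $U_j$ and bounded there by $j$. These sets are convex and symmetric. They are closed, by Montel's theorem and the continuity of the coefficients, and they cover $X$, by (P). By Baire's theorem one of them contains a ball centered at $0$. So there are $j$ and $C_K$ with
$$
|g_f(u)|\le C_K\|f\|,\qquad f\in X,\ u\in U_j .
$$
We apply this to $f_w$. The series $E(wu)$ converges for $|u|<1/j$ and arbitrarily large $w$, so $E$ is entire. Cauchy's estimates and \eqref{eqtest} give
$$
|w|^n/|\mu_n^*|\le Cj^n\exp\Phi_\bL(B|w|).
$$
Optimizing in $|w|$ by means of \eqref{eqminorant}, we obtain (i). Taking $u=K$ we get $|E(v)|\le C\exp\Phi_\bL(B|v|/K)$ for $\pi\a/2\le|\arg v|\le\pi$. Since $B$ does not depend on $K$, this is (ii).

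For (iii), repeat the argument with $U_j=\{|u|<1/j\}\cup S(0,1/j)$ and with the bound $|g_f(u)|\le j\exp\Phi_\bmu(j|u|)$ in the definition of $X_j$. It provides one $j$, independent of $w$, such that
$$
|E(wu)|\le C\|f_w\|\exp\Phi_\bmu(ju),\qquad u>0 .
$$
Now take $|w|=jK$, and observe that $\Phi_\bmu\le\Phi_{\bmu^*}$ because $V_n\ge1$.
\end{proof}

The next two lemmas will give the two sides of Lemma~\ref{lemRV}(ii). It is essential in both that the constant $H$ does not depend on $k$.

\begin{lemm}\label{lemupper}
Let $\W$ be a weight sequence, $\Phi=\Phi_\W$ and $b_n=W_n^{1/n}$. Let $E$ be entire and $\W$-negligible outside $S_\b$, and suppose that, for some $D\ge1$,
\begin{equation}\label{eqmaxmod}
\Phi(r/D)\le\log\max_{|v|=r}|E(v)|\le\Phi(Dr)+D,\qquad r>0 .
\end{equation}
Then there is $H$ such that $\limsup_nb_{kn}/b_n\le Hk^\b$ for every $k\in\N$.
\end{lemm}

\begin{proof}
Let $\a\in(\b,2)$, $k\in\N$, $K\ge1$ and $\lambda=(4k)^\a$. In the sector $S(0,\a,\lambda r)$, the harmonic measure of the arc at a point of modulus $r$ is at most $\frac4\pi\arctan\lambda^{-1/\a}\le\frac1{2k}$. We apply the two-constants theorem, with \eqref{eqneg} on the radii and \eqref{eqmaxmod} on the arc. We get
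$$
\log|E(v)|\le\Big(1-\frac1{2k}\Big)\Phi(\lambda r/K)+\frac1{2k}\Phi(D\lambda r)+C,\qquad|v|=r,
$$
first inside the sector and then, by \eqref{eqneg}, on the whole circle. Use the lower bound in \eqref{eqmaxmod}, and replace $r$ by $Dr$ and $K$ by $\lambda DK$. The result is
\begin{equation}\label{eqtwo}
\Phi(r)\le\Big(1-\frac1{2k}\Big)\Phi(r/K)+\frac1{2k}\Phi(D^2(4k)^\a r)+C,\qquad r>0,
\end{equation}
where $C$ depends on $\a$, $k$ and $K$, but not on $r$.

We first take $k=1$, any fixed $\a$, and $K=p^3$, where $p=4^\a D^2>1$. Then \eqref{eqtwo} reads
$$
\Phi(r)-\Phi(r/p^3)\le\Phi(pr)-\Phi(r)+C .
$$
In terms of the counting function $\nu$ of the quotients of $\W$, this implies $3\nu(r/p^3)\le\nu(pr)+C$. Hence $2\nu(r)\le\nu(p^4r)$ for large $r$. Integration gives $2\Phi(r)\le\Phi(p^4r)+C$, and so $\Phi(r/p^8)\le\Phi(r)/4+C$.

Now let $k$ be arbitrary. Take $K=p^8$ in \eqref{eqtwo}, and $\a$ so close to $\b$ that $(4k)^\a\le2(4k)^\b$. With $H=2\cdot4^\b D^2$, we obtain
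$$
k\Phi(r)\le\Phi(Hk^\b r)+C_k,\qquad r>0 .
$$
By \eqref{eqminorant}, $W_{kn}\le\ee^{C_k}(Hk^\b)^{kn}W_n^k$, and the conclusion follows on taking roots.
\end{proof}

\begin{lemm}\label{lemlower}
Let $0<\b\le1$, and let $\Phi\ge0$ be nondecreasing. Let $J$ be holomorphic in a region $G(0,\b)$ and bounded on its bounded proper subsectors, and suppose that $|J(1/t)|\le C\exp(-\Phi(t/A))$ for large $t>0$. Put $H=2\pi A$. Then for every integer $k\ge4$ there are $C_k,t_k\ge1$ such that
$$
|J(1/t)|\le C_k\exp\Big(-\frac1k\Phi(k^\b t/H)\Big),\qquad t\ge t_k .
$$
\end{lemm}

\begin{proof}
Choose $\a\in(0,\b)$ with $(k/\pi)^\a\ge k^\b/(2\pi)$. For $R$ and $C_k$ large, the function $J(\zeta^{-\a})$ is holomorphic and bounded by $C_k$ in the half-plane $\Re\zeta>R$. On any slit $[\xi,\infty)$ with $\xi>R$, it is bounded by $C_k\exp(-\Phi(\xi^\a/A))$. Let $x\ge2R$ and $\xi=kx/\pi>x$. The harmonic measure of the slit at $x$, in the slit half-plane, is
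$$
\frac2\pi\arcsin\frac{x-R}{\xi-R}\ge\frac{x}{\pi\xi}=\frac1k .
$$
By the two-constants theorem, $|J(x^{-\a})|\le C_k\exp(-\Phi(\xi^\a/A)/k)$. It remains to put $t=x^\a$.
\end{proof}

We can now decide when a classical method sums all the $\M$-summable series.

\begin{theo}\label{thB}
For a weight sequence $\M$ with $\o(\M)<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $\log m_n/\log n$ converges.
\item[(ii)] There is a kernel $e$, with moments $\bmu$, such that every series $\hat f$ which is $\M$-summable in a direction $d$ is Borel $\bmu$-summable in that direction, and $\mathcal S_{\M,d}\hat f=T_e(\B\hat f)$.
\item[(iii)] There is a complex sequence $\bmu$, as in Definition~\ref{defBorel}, such that every series $\M$-summable in direction $0$ is Borel $\bmu$-summable in direction $0$.
\end{itemize}
\end{theo}

\begin{proof}
Assume (i), and let $e$ be the kernel of the scale in Lemma~\ref{lemscales}(ii). Its moments form a weight sequence with (RV), $\o(\bmu)=\o$ and $M_n\le C^n\mu_n$. So $f\sim_\M\hat f$ implies $f\sim_\bmu\hat f$, and (ii) follows from Corollary~\ref{corRV} applied to the weight sequence $\bmu$. Clearly (ii) implies (iii).

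Assume (iii), so that (P) holds, and let $\W=(\bmu^*)^c$. Cauchy's estimates and termwise summation give
\begin{equation}\label{eqE}
\Phi_{\bmu^*}(r)\le\log\max_{|v|=r}|E(v)|\le\Phi_{\bmu^*}(2r)+\log2 .
\end{equation}
By Lemma~\ref{lemBaire}(iii), we may apply Lemma~\ref{lemupper} to $\W$. Iterating its conclusion, we find that $\limsup_n\log W_n^{1/n}/\log n\le\log(Hk^\b)/\log k$ for every $k\ge2$. Lemma~\ref{lemBaire}(i) gives $c^nL_n\le W_n$. Letting $k\to\infty$, we obtain
$$
\limsup_{n\to\infty}\frac{\log L_n^{1/n}}{\log n}\le\b .
$$
If $\o\le1$, then $\bL=\M$ and (i) is proved.

Let $\o>1$, so that $\b=1$, and take $\eta\in(0,1)$. We have $M_n^*\ge c\,n!^{1-\eta}$, and the right-hand side is logarithmically convex, so $L_n\ge c\,n!^{1-\eta}$. As $\eta$ is arbitrary, $\log L_n^{1/n}/\log n\to1$, and hence $\log l_n/\log n\to1$. Therefore, for every large $p$ there is $n\in(p,p^{1+\eta}]$ with $l_{n-1}<l_n$. At this index $L_n=M_n^*$, and
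$$
M_p^{1/p}\le M_n^{1/n}\le Cn^{\o_0}L_n^{1/n}\le p^{(1+\eta)\o+o(1)} .
$$
It follows that $\log M_p^{1/p}/\log p\to\o$, which is equivalent to (i).
\end{proof}

The last theorem determines when a classical method characterizes $\M$-summability.

\begin{theo}\label{thC}
For a weight sequence $\M$ with $\o(\M)<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $\M$ has {\rm (RV)}.
\item[(ii)] There is a kernel, with moments $\bmu$, such that $\M$-summability and Borel $\bmu$-summability coincide in every direction.
\item[(iii)] There is a complex sequence $\bmu$, as in Definition~\ref{defBorel}, for which both notions coincide in direction $0$.
\item[(iv)] There is a complex sequence $\bmu$ satisfying {\rm (P)} and such that $\sum\mu_nz^n$ is $\M$-summable in every direction $d\in(0,2\pi)$.
\end{itemize}
\end{theo}

\begin{proof}
Corollary~\ref{corRV} shows that (i) implies (ii), and (ii) trivially implies (iii). If (iii) holds, a rotation shows that both notions coincide in every direction. Since $\B(\sum\mu_nz^n)=1/(1-u)$, we obtain (iv).

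Assume (iv), and put $b_n=L_n^{1/n}$. We first prove that $\bL$ satisfies Lemma~\ref{lemRV}(ii).

\emph{The upper bound.} The summability of $\sum\mu_nz^n$ gives $|\mu_n|\le C^nM_n$. Together with Lemma~\ref{lemBaire}(i), this yields
$$
c^nL_n\le|\mu_n^*|\le C^nM_n^*,\qquad\text{and so}\qquad\Phi_\bL(r/C)\le\Phi_{\bmu^*}(r)\le\Phi_\bL(r/c).
$$
By \eqref{eqE} and Lemma~\ref{lemBaire}(ii), we may apply Lemma~\ref{lemupper} to $\W=\bL$. Thus, for some $H_0$,
\begin{equation}\label{equp}
\limsup_{n\to\infty}b_{kn}/b_n\le H_0k^\b,\qquad k\in\N .
\end{equation}

\emph{The lower bound.} This is trivial if $\b=0$, because $b_n$ is nondecreasing. Let $\b>0$. The sums of $\sum\mu_nz^n$ in the directions $d\in(0,2\pi)$ can be glued together. Indeed, each of them is defined for arguments in an open interval $I_d\ni d$ enlarged by $\pi\o/2$ on both sides. Given a compact interval of directions, take a minimal finite cover by intervals $I_d$, ordered from left to right, and a common radius. Consecutive sums agree by Watson's lemma, and the intersection of any two of the sectors lies in all the intermediate ones. We obtain in this way a function $f\sim_\M\sum\mu_nz^n$ in a region $G(\pi,2+\o)$.

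Put $h=T_{e_0}^-f$ if $\o_0>0$, and $h=f$ otherwise. By Proposition~\ref{propBorel}, $h\sim_{\M^*}\sum\mu_n^*z^n$ in a region $G(\pi,2+\b)$. The jump
$$
J(z)=h(z)-h(z\ee^{2\pi i})
$$
satisfies $J\sim_{\M^*}0$ in a region $G(0,\b)$. Minimizing the asymptotic bounds over $N$, we see that the hypotheses of Lemma~\ref{lemlower} hold with $\Phi=\Phi_{\M^*}=\Phi_\bL$.

Fix a small $r>0$. Apply Cauchy's theorem to the bounded function $z^{-n-1}(h(z)-\sum_{j\le n}\mu_j^*z^j)$ in the sector $\{0<\arg z<2\pi,\ |z|<r\}$. The polynomial terms cancel on the two radii, and we get
$$
2\pi i\,\mu_n^*=\int_0^r\frac{J(x)}{x^{n+1}}\,dx+\int_{|z|=r,\ 0\le\arg z\le2\pi}\frac{h(z)}{z^{n+1}}\,dz .
$$
Let $k\ge4$. In the first integral we put $x=1/t$, and use Lemma~\ref{lemlower} together with the inequality $\exp(-\Phi_\bL(y)/k)\le(b_{k(n+1)}/y)^{n+1}$. After enlarging $C_k$, this leads to
$$
(c\,b_n)^n\le|\mu_n^*|\le C_k^{\,n+1}+C_k\Big(\frac{Hb_{k(n+1)}}{k^\b}\Big)^{n+1},
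$$
where $c$ and $H$ do not depend on $k$. The first term on the right is negligible, since $b_n\to\infty$. By \eqref{equp}, $b_n$ grows at most polynomially, so $b_{k(n+1)}^{1/n}\to1$. Also by \eqref{equp}, $b_{k(n+1)}\le b_{2kn}\le3H_0b_{kn}$ for large $n$. Taking $n$-th roots, we conclude that
$$
\liminf_{n\to\infty}\frac{b_{kn}}{b_n}\ge\frac{c}{3HH_0}\,k^\b,\qquad k\ge4 .
$$
The values $k\le3$ are covered by monotonicity.

\emph{Conclusion.} By Lemma~\ref{lemRV}, $b_n\asymp\ell(n)$ for a scale $\ell$ of index $\b$. If $\o\le1$, this is (i). If $\o>1$, then $\b=1$, and $l_n\asymp\ell(n)$ by \eqref{eqbm}. Hence there is an integer $k$ with $l_{kp}>l_p$ for all large $p$. So some $n\in(p,kp]$ satisfies $L_n=M_n^*$, and
$$
M_p^{1/p}\le M_n^{1/n}\le Cn^{\o_0}\ell(n)\le Cp^{\o_0}\ell(p).
$$
The reverse estimate follows from $M_p\ge V_pL_p$. Since $t^{\o_0}\ell(t)$ is a scale of index $\o$, the sequence $\M$ has (RV).
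\end{proof}

\begin{coro}\label{corkernels}
A strongly regular sequence has a kernel for $\M$-summability, in the sense of~\cite{LMS}, if and only if it admits a nonzero proximate order.
\end{coro}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thLMS}. If a kernel exists, the same theorem gives condition (iii) of Theorem~\ref{thC}. So $\M$ has (RV), and its index $\o(\M)$ is positive.
\end{proof}

\begin{rema}
Condition (iv) of Theorem~\ref{thC} mentions no growth. So, when (RV) fails, one cannot restore the characterization by changing the growth required in Definition~\ref{defBorel}, as long as bounded functions are allowed. Theorem~\ref{thB} does use the growth attached to $\bmu$, as in~\cite{LMS}. Some restriction is unavoidable there, since a large enough $\bmu$ makes all the Borel transforms entire.
\end{rema}

\begin{exam}
All the possibilities occur. In (i) and (ii) below we take $m_n=\exp\psi(\log(n+3))$, where $\psi'$ lies between two positive constants. Then $\M$ is strongly regular and $M_n^{1/n}\asymp m_n$.
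\begin{itemize}
\item[(i)] For $\psi(x)=x(2+\sin\log x)$, the quotient $\log m_n/\log n$ has lower limit $1$ and upper limit $3$. No sequence $\bmu$ makes all the $\M$-summable series Borel $\bmu$-summable. Nevertheless, Theorem~\ref{thA} characterizes them and Corollary~\ref{corformula} sums them.
\item[(ii)] For $\psi(x)=2x+\sqrt x\sin\sqrt x$, we have $\log m_n/\log n\to2$, but $\limsup_nm_{kn}/m_n=k^{5/2}$ for every $k$. So (RV) fails. There are classical methods which sum all the $\M$-summable series, but each of them also sums some series which is not $\M$-summable in the given direction.
\item[(iii)] If $m_n$ is any nondecreasing, unbounded and slowly varying sequence, such as $\log(n+3)$, then $\o(\M)=0$ and $\M$ is not strongly regular. The classical characterization still holds, by Corollary~\ref{corRV}.
\end{itemize}
\end{exam}

\end{document}
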